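\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\qed{~\vrule height8pt width 5pt depth -1pt\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\GK}{{\rm GKdim}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\begin{center}
{\bf \large Primitivity and prime ideals in algebras of quadratic growth}

\vspace{5mm}
Keywords: GK dimension, quadratic growth, primitive ring, just infinite algebra, classical Krull dimension.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Must a finitely generated prime semiprimitive algebra of GK dimension $2$ be primitive or PI? We show that the answer is negative over every field. Over every countable field we give a counterexample that is just infinite and has quadratic growth, which settles a problem of Bell and Smoktunowicz. We also prove that an algebra of quadratic growth has only finitely many prime factors of GK dimension $2$. Consequently it has finite classical Krull dimension, and if it is prime and semiprimitive then it is either primitive or a subdirect product of finite dimensional simple algebras.
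\end{abstract}

\section{Introduction}

We study when a prime algebra of small growth is primitive. All algebras are unital algebras over a field $K$. A \emph{frame} for a finitely generated algebra $A$ is a finite dimensional generating subspace $V$ that contains $1$, and
$$\GK(A)\ =\ \limsup_{n\to\infty}\ \log(\dim V^n)/\log n .$$
We say that $A$ has \emph{quadratic growth} if $\dim V^n/n^2$ stays between two positive constants. It is \emph{just infinite} if it is infinite dimensional and all its nonzero ideals have finite codimension. Our reference for growth is \cite{kl}.

Bergman's gap theorem \cite[Theorem 2.5]{kl} says that either $\GK(A)\le 1$ or $\dim V^n\ge \binom{n+1}{2}$ for all $n$. In the first case $A$ is PI \cite{ssw}. So the structure theory of non-PI algebras begins in GK dimension $2$, and here the evidence has pointed to a trichotomy: \emph{a finitely generated prime algebra is primitive, or is PI, or has nonzero Jacobson radical.} The third alternative cannot be omitted \cite{bell,sv}.

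The trichotomy holds for the graded domains of GK dimension $2$ generated in degree one that were classified by Artin and Stafford \cite{as}. In response to a question of Small, Bell \cite{dich} proved it for Goldie algebras of quadratic growth over uncountable fields. It holds for monomial algebras \cite{spec,ok}, and Farkas and Small \cite{fs} proved it for just infinite algebras over uncountable fields. Bell and Smoktunowicz \cite{bs} showed that a prime non-PI algebra of quadratic growth has algebraic extended centre. They ended their paper with the problem of proving the trichotomy for just infinite algebras of quadratic growth over an arbitrary field. Our main theorem settles this problem in the negative.

\begin{thm}\label{thm:main}
Let $K$ be a finite or countably infinite field. Then there is a two-generated just infinite $K$-algebra of quadratic growth that is prime, semiprimitive and not PI, and all of whose simple left and right modules are finite dimensional. In particular, it is neither left nor right primitive.
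\end{thm}

Together with the theorem of Farkas and Small, this determines exactly the fields for which the expected statement is true.

\begin{cor}
Every finitely generated semiprimitive just infinite $K$-algebra of quadratic growth is primitive or PI if and only if $K$ is uncountable.
\end{cor}

Taking the field to be uncountable does not save the trichotomy for prime algebras of GK dimension $2$, even for graded ones.

\begin{thm}\label{thm:any}
Let $K$ be any field and let $\omega:\mathbb{N}\to(0,\infty)$ be nondecreasing and unbounded. Then there is a prime semiprimitive graded $K$-algebra of GK dimension $2$, generated by two elements $x,y$ of degree one, that is not PI and is neither left nor right primitive. For $V=K+Kx+Ky$ it satisfies $\dim V^n\le n^2\omega(n)$ for all large $n$.
\end{thm}

There is nevertheless a trichotomy that is valid for all prime algebras of quadratic growth. It comes from the following finiteness theorem.

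\begin{thm}\label{thm:primes}
Let $A$ be an algebra over any field with a frame $V$ such that $C=\liminf_{n}\dim V^n/n^2$ is finite. Then $A$ has at most $2C$ prime ideals $P$ with $\GK(A/P)\ge 2$, and the classical Krull dimension of $A$ is at most $2C+1$.
\end{thm}

\begin{cor}\label{cor:tri}
A finitely generated prime algebra of quadratic growth is primitive, or has nonzero Jacobson radical, or is a subdirect product of finite dimensional simple algebras.
\end{cor}

Both bounds in Theorem \ref{thm:primes} are attained by the polynomial ring in two variables. Earlier results of this kind required a grading \cite{spec,glsz}. It is not enough to assume GK dimension $2$, since then even the ascending chain condition on primes can fail \cite{bell2}.

Theorem \ref{thm:primes} and Corollary \ref{cor:tri} are proved in \S 2. The algebras of Theorems \ref{thm:main} and \ref{thm:any} are constructed in \S 3, which is independent of \S 2. In \S 4 we comment on extended centres and on the cases that remain open.

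\section{Proofs}

Bell and Smoktunowicz \cite[Lemma 2.3]{bs} showed that a nonzero ideal in a prime algebra of GK dimension at least $2$ grows at least like $cn^2$, where $c>0$ depends on the ideal. For graded algebras of quadratic growth generated in degree one they obtained $c=1/2$ for homogeneous ideals \cite{spec}. We prove that $c=1/2$ always works. The tool is submodularity of the boundary, as in Hamidoune's isoperimetric method; see \cite{bsz} for its use in field extensions. Throughout this section $A$ is an algebra with frame $V$.

\begin{defn}
For finite dimensional subspaces $Y$ and $Z$ of $A$, put
$$\partial Y=\dim VY-\dim Y,\qquad \kappa(Z)=\min\{\partial Y~|~Y\supseteq Z,\ \dim Y<\infty\}.$$
\end{defn}

Thus $\kappa$ takes nonnegative integer values and is monotone under inclusion.

\begin{lem}\label{lem:gap}
Let $z\in A$. Either $\kappa(zV^n)\ge n$ for all $n$, or the sequence $\kappa(zV^n)$ is bounded.
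\end{lem}

\pf Let $a\in A$, and let $Z\subseteq Z'$ and $T$ be finite dimensional subspaces with $\kappa(Z)=\kappa(Z')$ and $Za\subseteq T$. We claim that
\begin{equation}\label{eq:closure}
\kappa(T+Z'a)=\kappa(T).
\end{equation}
Choose $Y\supseteq Z'$ with $\partial Y=\kappa(Z)$ and $W\supseteq T$ with $\partial W=\kappa(T)$. The space $Y_0=\{y\in Y~|~ya\in W\}$ contains $Z$, so $\partial Y_0\ge\partial Y$. Since $VY_0a\subseteq VW$, we have
\begin{align*}
\dim(W+Ya)&=\dim W+\dim Y-\dim Y_0,\\
\dim(VW+VYa)&\le \dim VW+\dim VY-\dim VY_0 .
\end{align*}
Subtracting gives $\partial(W+Ya)\le \partial W+\partial Y-\partial Y_0\le\partial W$, which proves \eqref{eq:closure}.

Now suppose that $\kappa(zV^n)=\kappa(zV^{n+1})$. Apply \eqref{eq:closure} with $Z=zV^n$ and $Z'=zV^{n+1}$, letting $a$ run through a basis of $V$. We start with $T=Z'$ and replace $T$ by $T+Z'a$ at each step. The result is $\kappa(zV^{n+2})=\kappa(zV^{n+1})$. Hence the sequence is strictly increasing or eventually constant. \qed

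\begin{lem}\label{lem:goldie}
Let $A$ be prime and infinite dimensional. If $\kappa(zV^n)$ is bounded for some $z\ne0$, then $A$ is left Goldie.
\end{lem}

\pf Let $\beta$ be a bound. Suppose that $L_0\subseteq\cdots\subseteq L_s$ are left ideals, and that for $1\le i\le s$ there is $a_i\in L_i\cap zA$ such that $(Aa_i+L_{i-1})/L_{i-1}$ is infinite dimensional. We claim that $s\le\beta$.

Put $L_{-1}=0$ and $L_{s+1}=A$. For a finite dimensional subspace $Y$, let $Y^{(i)}$ be the image of $Y\cap L_i$ in $L_i/L_{i-1}$, so that $\dim Y=\sum_i\dim Y^{(i)}$. Choose $Y$ containing $a_1,\ldots,a_s$ with $\partial Y\le\beta$. We have $(VY)^{(i)}\supseteq VY^{(i)}\supseteq Y^{(i)}$. The last inclusion is strict for $1\le i\le s$, because $Y^{(i)}$ generates an infinite dimensional module. Thus $s\le\partial Y\le\beta$.

Every nonzero left ideal of $A$ is a faithful module. So it is infinite dimensional and is not annihilated by $z$. Given a direct sum $U_1\oplus\cdots\oplus U_s$ of nonzero left ideals, take $L_i=U_1+\cdots+U_i$ and $0\ne a_i\in zU_i$. The claim gives $s\le\beta$.

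Given a strictly increasing chain $L_0\subset\cdots\subset L_s$ of left annihilators, choose $b_i$ with $L_{i-1}b_i=0\ne L_ib_i$, and then $a_i\in zL_i$ with $a_ib_i\neq0$. The module $(Aa_i+L_{i-1})/L_{i-1}$ maps onto $Aa_ib_i$, so again $s\le\beta$. \qed

\begin{lem}\label{lem:half}
Let $A$ be prime with $\GK(A)\ge2$, let $0\ne z\in A$, and put $Y_n=\sum_{i+j=n}V^izV^j$. Then there is an integer $e\ge 0$ such that $\dim Y_{n+e}\ge\binom n2$ for all $n$.
\end{lem}

\pf We have $\dim Y_{n+1}-\dim Y_n\ge\partial Y_n\ge\kappa(zV^n)$. So in the first case of Lemma \ref{lem:gap} we may take $e=0$. In the second case $A$ is left Goldie by Lemma \ref{lem:goldie}. Then $AzA$ contains a regular element $a$, say $a\in Y_e$, and Bergman's theorem gives $\dim Y_{n+e}\ge\dim V^na=\dim V^n\ge\binom n2$. \qed

\noindent{\bf Proof of Theorem \ref{thm:primes}.} Let $P_1,\ldots,P_s$ be distinct primes whose factors have GK dimension at least $2$, numbered so that $P_l\not\subseteq P_i$ for $l<i$. Put $I_0=A$ and $I_i=P_1\cap\cdots\cap P_i$. Since $P_i$ is prime, there is an element of $I_{i-1}$ outside $P_i$. Applying Lemma \ref{lem:half} to its image in $A/P_i$, we get
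$$\dim (I_{i-1}\cap V^n)-\dim(I_i\cap V^n)\ \ge\ n^2/2-O(n).$$
Summing over $i$ gives $s\le 2C$.

Every other prime factor of $A$ has GK dimension $0$ or $1$. It is therefore PI, hence Goldie, so its proper factors have smaller GK dimension \cite[Proposition 3.15]{kl}. A chain of primes thus has at most $2C+2$ members. \qed

\noindent{\bf Proof of Corollary \ref{cor:tri}.} Suppose that $A$ is semiprimitive and not primitive. The primitive ideals with factor of GK dimension $2$ are nonzero and finite in number, so their intersection is nonzero. As $A$ is prime and semiprimitive, the remaining primitive ideals intersect in zero. Their factors are finitely generated primitive PI algebras, and such algebras are simple and finite dimensional \cite[Theorem 13.10.3]{mr}. \qed

\section{Examples}

Let $F=K\langle x,y\rangle$ be the free algebra and let $\m$ be the ideal generated by $x$ and $y$. We keep the names $x,y$ for their images in factor algebras, and we put $V=K+Kx+Ky$.

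\subsection{Countable fields}

Our first algebra is defined by a matrix recursion, like the branch algebras of Bartholdi \cite{bar}. The recursion changes from level to level, and each level deals with one element of $\m$. The idea of dealing with countably many elements at widely separated scales comes from the constructions of nil and radical algebras in \cite{ls,sy}.

Let $r\in K[x]$ with $r(0)\ne0$, let $d\ge\deg r+2$, and put $\ell=d-\deg r$ and $u=x+y$. Index the matrix units $E_{i,l}$ of $M_d(F)$ by $0\le i,l<d$, and write $E=E_{0,d-1}$. Define a homomorphism $\phi:F\to M_d(F)$ by
\begin{equation}\label{eq:phi}
\phi(x)=X=\sum_{i=0}^{d-2}E_{i+1,i}+xE,\qquad \phi(y)=r(X)\,uE .
\end{equation}
Then $X^d=x\cdot1$, and $X^iE=E_{i,d-1}$ and $EX^i=E_{0,d-1-i}$ for $0\le i<d$. In particular,
\begin{equation}\label{eq:zero}
Ef(X)E=0\qquad\text{if $f\in K[x]$ and $\deg f\le d-2$.}
\end{equation}

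\begin{lem}\label{lem:contract}
If $a\in F$ has degree at most $n$, then the entries of $\phi(a)$ have degree at most $\lceil n/\ell\rceil$. Moreover $\phi(\m^d)\subseteq M_d(\m)$.
\end{lem}

\pf Let the letters of a word act one at a time on the standard basis of columns. A letter either moves the index $i$ to $i+1$ with coefficient $1$, or moves the index $d-1$ to indices at most $\deg r$ with coefficients of degree one. Two moves of the second kind are at least $\ell$ letters apart. This proves the first statement. For the second, setting $x=y=0$ turns $\phi(x)$ into a nilpotent matrix and $\phi(y)$ into zero. \qed

Now let $K$ be countable and enumerate $\m=\{c_0,c_1,\ldots\}$. We choose pairs $(r_j,d_j)$ recursively, writing $\ell_j$ and $\phi_j$ for the corresponding $\ell$ and $\phi$. Suppose that the pairs with index less than $j$ have been chosen. Put $N_j=d_0\cdots d_{j-1}$, and let
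$$\Phi_j:F\to M_{N_j}(F)$$
be obtained by applying $\phi_0,\ldots,\phi_{j-1}$ in turn, entry by entry. Thus $\Phi_0$ is the identity. Let $G_j=\Phi_j(1-c_j)$, let $\overline G_j\in M_{N_j}(K[x])$ be the result of setting $y=0$ in $G_j$, and let $\Delta_j=\det\overline G_j$. Lemma \ref{lem:contract} gives $\Phi_j(\m^{N_j})\subseteq M_{N_j}(\m)$. So the constant term of $G_j$ is unipotent, and $\Delta_j(0)=1$. Write
\begin{equation}\label{eq:adj}
{\rm adj}(\overline G_j)\,G_j=\Delta_j\cdot 1+H_j .
\end{equation}
The entries of $H_j$ lie in $FyF$; let $s_j\ge 1$ bound their degrees. Choose first $r_j$ and then $d_j$ so that:
\begin{enumerate}
\item[(a)] $r_j(0)\neq0$, $\Delta_j$ divides $r_j$, and, if $j>0$, then $r_j(\alpha^{d_{j-1}})=0$ for every root $\alpha$ of $r_{j-1}$ in the algebraic closure $\overline K$;
\item[(b)] $d_j$ is nonzero in $K$, and $\ell_j\ge\max\{2s_j,\ \deg r_j+2,\ (1-2^{-j-2})d_j\}$.
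\end{enumerate}
Condition (a) can be met because the roots of $\Delta_j$ and of $r_{j-1}$ are nonzero. Condition (b) holds for all large $d_j$ that are nonzero in $K$.

We realize the recursion by operators on $K[t]$. Let $x$ act as multiplication by $t$. For $f=\sum_{i=0}^{d_j-1}t^if_i(t^{d_j})$ define
$$y_jf=r_j(t)\,g(t^{d_j}),\qquad\text{where } g=(x+y_{j+1})f_{d_j-1}.$$
Since $f_{d_j-1}$ is zero or has smaller degree than $f$, this defines all the linear operators $y_j$ simultaneously by induction on $\deg f$. Let $A_j$ be the algebra generated by $x$ and $y_j$, regarded as a factor of $F$ through $y\mapsto y_j$. Identifying $f$ with the column $(f_i)$, we see that $\phi_j$ induces an embedding
$$A_j\ \subseteq\ M_{d_j}(A_{j+1}).$$
The same induction shows that $y_jt^n\in t^{n+1}K[t]$. So $A_j$ acts on each $K[t]/(t^n)$, and these modules are jointly faithful. As $r_j(x)$ is invertible on each of them, it is a regular element of $A_j$.

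We shall show that $A_0$ satisfies Theorem \ref{thm:main}. When $j$ is fixed we omit it from $r_j$, $d_j$, $\ell_j$ and $\phi_j$.

\begin{lem}\label{lem:branch}
In $A_j$ we have $yx^iy=0$ for $0\le i\le\ell-2$. The ideal $J$ of $A_{j+1}$ generated by $u$ contains $x^2$ and has finite codimension, and
$$A_jyA_j=r(X)M_d(J),\qquad A_j=K[X]+r(X)M_d(J).$$
\end{lem}

\pf The first statement follows from \eqref{eq:zero}. In particular $y^2=0$ in $A_{j+1}$, so $A_{j+1}/J$ is a factor of $K[x]/(x^2)$.

The set $r(X)M_d(J)$ contains $\phi(y)$ and is closed under multiplication by $A_j$ on both sides, so it contains $A_jyA_j$. Conversely, let $\lambda$ be the leading coefficient of $r$. Then $EX^{\ell-1+sd}r(X)E=\lambda x^sE$ for $s\ge0$. Hence $A_jyA_j$ contains all the matrices $r(X)\,ux^{e_1}u\cdots x^{e_k}u\,E$, where $k$ and the $e_i$ are nonnegative. Multiplying by powers of $X$ on both sides gives $r(X)wE_{i,l}$ for all $i,l$ and all words $w$ in $x$ and $u$ that involve $u$. These words span $J$. \qed

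\begin{lem}\label{lem:growth}
The algebra $A_0$ is not PI, and $\binom{n+1}2\le\dim V^n\le48n^2$ in $A_0$ for all $n\ge1$.
\end{lem}

\pf We claim that $A_0\supseteq M_{N_j}(q_jA_j)$ for some nonzero $q_j\in K[x]$. Take $q_0=1$. Given $q_j$, choose a nonzero $p\in K[x]$ such that $q_jr$ divides $p(x^d)$. By Lemma \ref{lem:branch},
$$q_jA_j\ \supseteq\ q_j(X)r(X)M_d(J)\ \supseteq\ M_d(pJ)\ \supseteq\ M_d(px^2A_{j+1}),$$
so we may take $q_{j+1}=px^2$. Thus $A_0$ contains $M_{N_j}(q_jK[x])$, which satisfies no multilinear identity of degree less than $2N_j$. Hence $A_0$ is not PI, and the lower bound follows from \cite{ssw} and Bergman's theorem.

Put $\Lambda_j=\ell_0\cdots\ell_{j-1}$. By (b) we have $N_j\le2\Lambda_j$. Given $n$, choose $j$ with $\Lambda_j\le n<\Lambda_{j+1}$ and put $k=\lceil n/\Lambda_j\rceil$. Then $k\le\ell_j$ and $k\le 2n/\Lambda_j$. By Lemma \ref{lem:contract}, the entries of $\Phi_j(V^n)$ are combinations of words of length at most $k$. Those words that involve $y$ twice vanish in $A_j$, and there are $\binom{k+2}2\le3k^2$ others. Hence $\dim V^n\le3k^2N_j^2\le48n^2$. \qed

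\begin{lem}\label{lem:ji}
Each $A_j$ is just infinite, prime and semiprimitive.
\end{lem}

\pf In a finitely generated algebra, an ideal of finite codimension is finitely generated as a one-sided ideal. So a product of such ideals again has finite codimension.

The algebra $A_j$ contains $K[x]$, so it is infinite dimensional. Let $I$ be an ideal of $A_j$ containing a nonzero $a\in V^n$. We prove that $I$ has finite codimension by induction on $n$, for all $j$ at once.

\medskip\noindent{\bf Case 1.} $n\le1$. Write $a=p(x)+\gamma y$ with $\deg p\le 1$ and $\gamma\in K$. If $\gamma=0$, then $A_j/I$ is spanned by $1$ and $y$. If $\gamma\ne0$, then $A_j/I$ is generated by $x$, and it suffices to find a nonzero polynomial in $x$ that lies in $I$. If $p\ne0$ we take $p^2$, using $y^2=0$. If $p=0$ we take $r(x)x^{2d}$, which lies in $A_jyA_j$ by Lemma \ref{lem:branch}.

\medskip\noindent{\bf Case 2.} $n\ge2$. The element $ar(x)$ is nonzero. As a matrix over $A_{j+1}$, it has entries of degree at most $\lceil(n+\deg r)/\ell\rceil$, which is less than $n$ by (b). By induction, the ideal $I'$ generated by these entries has finite codimension, and hence so does $I''=JI'J$. We have
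$$I\ \supseteq\ r(X)M_d(J)\cdot a\cdot r(X)M_d(J)\ =\ r(X)M_d(I'').$$
The right side has finite codimension in $r(X)M_d(J)$. It also contains $r(X)q(X^d)$, where $q$ is any nonzero element of $I''\cap K[x]$. By Lemma \ref{lem:branch}, $I$ has finite codimension in $A_j$.

\medskip
So $A_j$ is just infinite. It is prime because a product of nonzero ideals has finite codimension. If its Jacobson radical were nonzero, it would contain a nonzero $q\in K[x]$, and $1+xq$ would be a unit. But $1+xq$ does not act surjectively on $K[t]$. \qed

The next lemma allows us to consider left modules only.

\begin{lem}\label{lem:op}
The algebra $A_0$ is isomorphic to its opposite.
\end{lem}

\pf Let $a\mapsto a^*$ be the anti-automorphism of $F$ that fixes $x$ and $y$. Let $\tau$ be the anti-automorphism $(b_{i,l})\mapsto(b^*_{d-1-l,\,d-1-i})$ of $M_d(F)$; it fixes $X$ and $uE$. The identity
$$\phi(a^*)\,r(X)=r(X)\,\tau(\phi(a))$$
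holds for $a=x$ and $a=y$, and therefore for all $a\in F$. We show by induction on $\deg a$, for all $j$ at once, that if $a$ vanishes in $A_j$ then so does $a^*$. If $\deg a\le1$ then $a^*=a$. Otherwise the entries of $\phi(a)$ have smaller degree and vanish in $A_{j+1}$, so by induction the entries of $\tau(\phi(a))$ vanish there too. Thus $a^*r(x)=0$ in $A_j$, and $r(x)$ is regular. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}.} By Lemmas \ref{lem:growth}--\ref{lem:op}, it remains to show that $A_0$ has no infinite dimensional simple left module. Suppose that $S_0$ is one. We reach a contradiction in three steps.

\medskip\noindent{\bf Step 1.} \emph{There are infinite dimensional simple $A_j$-modules $S_j$ and $A_j$-module embeddings $S_j\subseteq S_{j+1}^{\,d_j}$.}

Suppose that $S_j=A_j/L$ has been found. It is faithful by Lemma \ref{lem:ji}. Put $R=M_d(A_{j+1})$. The nonzero ideal $T=A_jyA_j$ of $A_j$ is a right ideal of $R$ by Lemma \ref{lem:branch}. If $RL=R$, then $T=TRL=TL\subseteq L$, contrary to faithfulness. So $L$ lies in a maximal left ideal $L'$ of $R$, and $L'\cap A_j=L$. Thus $S_j$ embeds in $R/L'$. This simple $R$-module has the form $S_{j+1}^{\,d}$ for a simple $A_{j+1}$-module $S_{j+1}$, which must be infinite dimensional.

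\medskip
Put $\overline S_j=S_j\otimes_K\overline K$. From \eqref{eq:phi} we see that an eigenvector of $X$ in $\overline S_{j+1}^{\,d}$ with eigenvalue $\alpha$ has the form
\begin{equation}\label{eq:eigen}
\xi v',\qquad\text{where }\ \xi=(\alpha^{d-1},\ldots,\alpha,1)^{\rm T},\quad 0\ne v'\in\overline S_{j+1},\quad xv'=\alpha^dv'.
\end{equation}

\noindent{\bf Step 2.} \emph{For some $j$, the element $x$ has an eigenvector in $\overline S_j$ whose eigenvalue is a root of $r_j$.}

Take $0\ne v\in S_0$. The submodule $\m v$ is nonzero, since otherwise $S_0=Kv$. Hence $v=c_jv$ for some $j$. By Step 1 we may regard $v$ as an element of $S_j^{N_j}\subseteq W^{N_j}$, where $W=S_{j+1}^{\,d}$. Then $G_jv=0$, so $(\Delta_j+H_j)v=0$ by \eqref{eq:adj}.

On $W$ the element $y$ acts as $\Delta_j(X)Y$, where $Y=(r/\Delta_j)(X)\,uE$. Words of length at most $s_j$ that involve $y$ twice act as zero. So $H_j$ acts on $W^{N_j}$ as $\Delta_j(X)H'$, where each entry of $H'$ is a linear combination of operators $X^iYX^l$ with $i,l<s_j$. By \eqref{eq:zero} and (b), $YX^iY=0$ for $i\le2s_j-2$, and so $H'^2=0$. Therefore $(1+H')v$ is nonzero and is annihilated by $\Delta_j(X)$.

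It follows that $X$ has an eigenvector in $\overline S_{j+1}^{\,d}$ whose eigenvalue $\alpha$ is a root of $\Delta_j$. By \eqref{eq:eigen}, $\alpha^d$ is an eigenvalue of $x$ on $\overline S_{j+1}$, and by (a) it is a root of $r_{j+1}$.

\medskip\noindent{\bf Step 3.} \emph{There is no such eigenvector.}

Suppose that $0\ne v\in\overline S_j$, $xv=\alpha v$ and $r_j(\alpha)=0$. By the density theorem, the nonzero ideal $A_jyA_j$ contains an element that fixes any given finite subset of $S_j$. So $bv=v$ for some $b\in FyF$. Taking $a=1-b$, we obtain $a\in \overline K\langle x,y\rangle$ such that
$$av=0\qquad\text{and}\qquad a(\alpha,0)\ne0 .$$
Among all $j,\alpha,v,a$ with these properties, make a choice with $\deg a$ minimal. If $\deg a\le1$, then $av=(a(\alpha,0)+\gamma y)v$ for some scalar $\gamma$. This is nonzero because $y^2=0$. Hence $\deg a\ge2$.

Write $v=\xi v'$ as in \eqref{eq:eigen}, and put
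$$\eta=(1,\alpha,\ldots,\alpha^{d-1}),\qquad a'=\eta\,\phi(a)\,\xi\in\overline K\langle x,y\rangle .$$
Then $a'v'=0$, and $\deg a'<\deg a$ by Lemma \ref{lem:contract}. Let $X_0$ and $Y_0$ be the scalar matrices obtained from $\phi(x)$ and $\phi(y)$ by setting $x=\alpha^d$ and $y=0$. We have $\eta X_0=\alpha\eta$. Since $r(\alpha)=0$, this gives $\eta Y_0=0$. Hence
$$a'(\alpha^d,0)=\eta\,a(X_0,Y_0)\,\xi=a(\alpha,0)\,\eta\xi=a(\alpha,0)\,d\,\alpha^{d-1}\ne0 .$$
As $r_{j+1}(\alpha^d)=0$, the choice $j+1,\alpha^d,v',a'$ contradicts minimality. \qed

\subsection{Arbitrary fields}

Over an uncountable field, whole families of elements must be dealt with at once, as in the work of Bell and Young \cite{by}. We do this with polynomial identities. To keep the algebra prime and semiprimitive we insert long powers of all the earlier building blocks, a device used for monomial algebras in \cite[\S4]{spec}.

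Let $\langle\ ,\ \rangle$ be the bilinear form on $F$ for which the words are orthonormal. If $f,f',a,a'$ are homogeneous and $\deg f=\deg a$, then $\langle ff',aa'\rangle=\langle f,a\rangle\langle f',a'\rangle$. For homogeneous $f$, put
$$I(f)=\{a\in F~|~\langle f,FaF\rangle=0\}.$$
This is a homogeneous ideal, and $I(f'ff'')\subseteq I(f)$ for all nonzero homogeneous $f'$ and $f''$.

Let ${\rm St}_{2j}$ be the standard polynomial of degree $2j$. For $j\ge2$ define the nonzero homogeneous noncommutative polynomials
\begin{align*}
h_j(U,W)&={\rm St}_{2j}(UW^{2j-1},U^2W^{2j-2},\ldots,U^{2j}),\\
g_j(Z_1,\ldots,Z_j)&=Z_jZ_1Z_jZ_2\cdots Z_jZ_{j-1}Z_j\cdot h_j(Z_1Z_j,Z_j^2),
\end{align*}
and put $e_j=\deg g_j$. Let $p_j>e_j$ be integers, to be chosen later. We define homogeneous elements $f_j\in F$ of degree $n_j$ by $f_1=x$, $f_2=y$ and
$$f_{j+1}=g_j(z_{1,j},\ldots,z_{j,j})\,f_j^{\,p_j-e_j},\qquad\text{where } z_{i,j}=f_i^{\,n_j/n_i}.$$
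Thus $n_{j+1}=p_jn_j$ for $j\ge 2$. By the Amitsur--Levitzki theorem, $f_{j+1}$ vanishes on matrices of size at most $j$ over any commutative $K$-algebra. In particular $f_j(1,0)=0$ for all $j\ge2$. So if $f_j\ne0$, then $x^{n_j}f_j$ and $f_j^2$ are linearly independent and of the same degree. They therefore generate a free algebra, and $f_{j+1}\ne0$.

Put
$$I=\bigcap_{j\ge2}I(f_j),\qquad B=F/I,\qquad P_i=\bigcap_{s\ge1}I(f_i^s).$$
Every $z_{i,j}$, including $z_{j,j}=f_j$, is a factor in the product that defines $f_{j+1}$. Hence the ideals $I(f_j)$, $j\geq 2$, decrease, and $I\subseteq P_i$ for all $i$.

We call $z_{1,j},\ldots,z_{j,j}$ the \emph{letters} of level $j$. A \emph{block} of level $j$ is a string of $p_j$ letters of one of two kinds. A \emph{pure} block is $z_{i,j}^{\,p_j}$. A \emph{mixed} block is a monomial of $g_j$ followed by $z_{j,j}^{\,p_j-e_j}$. In a mixed block, every letter other than $z_{j,j}$ is followed by $z_{j,j}$. The number $t_j$ of blocks does not depend on the choice of $p_2,p_3,\ldots$. Each letter of level $j+1$ is a linear combination of blocks of level $j$. So for $l>j$, the element $f_l$ is a linear combination of products of such blocks.

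\begin{lem}\label{lem:semi}
The algebra $B$ is prime and semiprimitive.
\end{lem}

\pf Let $a,b\notin I$ be homogeneous. For large $j$ there are homogeneous $a'\in FaF$ and $b'\in FbF$ with $\langle f_j,a'\rangle=\langle f_j,b'\rangle=1$. Then $\langle f_j^2,a'b'\rangle=1$, so $a'b'\notin P_j$ and hence $a'b'\notin I$. Since $B$ is $\mathbb{N}$-graded, this shows that it is prime.

Likewise $\langle f_j^s,a'^s\rangle=1$ for all $s$. So every nonzero homogeneous ideal of $B$ contains a homogeneous element of positive degree that is not nilpotent. By a theorem of Bergman (see \cite[\S2.5]{ro}), the Jacobson radical of an $\mathbb{N}$-graded ring is homogeneous, and its homogeneous elements of positive degree are nilpotent. So the radical of $B$ is zero. \qed

\begin{lem}\label{lem:count}
There are constants $C_j$, independent of $p_2,p_3,\ldots$, such that the homogeneous components of $B$ satisfy $\dim B_n\le C_jn$ whenever $j\ge 2$ and $n_j\le n\le n_{j+1}$.
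\end{lem}

\pf For words $v,w$, define $v^{-1}fw^{-1}\in F$ by $\langle v^{-1}fw^{-1},a\rangle=\langle f,vaw\rangle$. Then $\dim B_n$ is the dimension of the span of those elements $v^{-1}f_lw^{-1}$, with $l\ge j+2$, that have degree $n$.

Put $\rho_2=2$ and $\rho_{j+1}=t_j\rho_j$. For each $s$, the elements $v^{-1}z_{i,j}$ with $i\le j$ and $v$ of length $s$ span a space of dimension at most $\rho_j$. This follows by induction on $j$. Indeed, applying $v^{-1}$ to a block gives a scalar multiple of a truncated letter times the remaining letters of that block. The same bound holds for the elements $z_{i,j}w^{-1}$.

Now let $\Pi$ be a product of at least two blocks of level $j$. An interval of length $n$ in $\Pi$ lies within two consecutive blocks. So an element $v^{-1}\Pi w^{-1}$ of degree $n$ is a scalar multiple of
$$(v'^{-1}z)\ \Pi'\ (z'w'^{-1}),$$
where $z,z'$ are letters and $\Pi'$ is a substring of $q\le n/n_j$ letters of a pair of blocks. The number $q$ and the lengths of $v'$ and $w'$ are determined by $n$ and by the length of $v$ modulo $n_j$. A pair of blocks is a product of at most $2e_j+2$ powers of letters, so it has at most $(2e_j+2)(q+1)$ substrings of $q$ letters. Therefore
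$$\dim B_n\ \le\ n_j\cdot\rho_j^2\cdot t_j^2(2e_j+2)\cdot 2n/n_j ,$$
and we may take $C_j=4\rho_j^2t_j^2(e_j+1)$. \qed

The following property is the obstruction to primitivity.

\begin{lem}\label{lem:kill}
For every $c\in\m/I$ there is a nonzero ideal $Q$ of $B$ with the following property: for all $a,b\in Q$ there is $N\ge1$ such that $ac^Nb=0$.
\end{lem}

\pf Lift $c$ to an element of $\m$ of degree at most $D$, where $D\ge2$. Let $k$ be the number of words of length less than $D$, and use these words to index $k\times k$ matrices. Define a homomorphism $\mu:F\to M_k(K[\lambda])$ as follows. For $\zeta\in\{x,y\}$, the matrix $\mu(\zeta)$ has the entry $1$ in position $(w,w\zeta)$ whenever $w\zeta$ has length less than $D$. It has the entry $\lambda\langle w\zeta,c\rangle$ in position $(w,1)$, and zeros elsewhere. Expanding a product of these matrices shows that the $(1,1)$ entry of $\mu(f)$ is $\sum_N\lambda^N\langle f,c^N\rangle$. Since $\mu(f_i)=0$ for $i>k$, we get
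\begin{equation}\label{eq:opaque}
\langle Ff_iF,\ c^N\rangle=0\qquad\text{for all $i>k$ and all $N$.}
\end{equation}

Let $P=P_1\cap\cdots\cap P_k$ and $Q=P/I$. We have $y\in P_1\setminus P_2$. For $i\ge2$ we have $x^{2n_i}\in P_i\setminus P_1$, because $f_i(1,0)=0$. So each $P_i/I$ is nonzero, and $Q\ne0$ since $B$ is prime.

Given $a,b\in P$, choose $j>k$ so large that $n_j\ge\deg a,\deg b$ and $p_j>3D+2$. Put $N=3n_j$. We show that $ac^Nb\in I$. As $P$ is homogeneous, we may assume that $a$ and $b$ are homogeneous of degree at most $n_j$. It suffices to rule out that
$$\langle\Pi,\ v\,a\,c^N\,b\,w\rangle\ne0$$
for some words $v,w$ and some product $\Pi$ of blocks of level $j$. Suppose that this happens.

Only one homogeneous component of $c^N$ contributes, and its degree lies between $3n_j$ and $3Dn_j$. Thus $a$, $c^N$ and $b$ occupy consecutive intervals in $\Pi$, and the interval of $c^N$ contains two consecutive whole letters. By \eqref{eq:opaque}, both letters have index at most $k$, so neither is $z_{j,j}$. The first of them therefore belongs to a pure block, which is a power of some $f_i$ with $i\le k$.

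This block has length $p_jn_j$, whereas the interval of $ac^Nb$ has length at most $(3D+2)n_j$. So the block contains one end of that interval. Since it also meets the interval of $c^N$, it contains the whole interval of $a$ or the whole interval of $b$. But $a,b\in P_i$, so the pairing is zero, a contradiction. \qed

\noindent{\bf Proof of Theorem \ref{thm:any}.} By Lemma \ref{lem:semi}, $B$ is prime and semiprimitive. Suppose that $S$ is a faithful simple left $B$-module, and take $0\ne v\in S$. Then $v=cv$ for some $c\in\m/I$. With $Q$ as in Lemma \ref{lem:kill}, we also have $v=av$ for some $a\in Q$. For suitable $N$ this gives $v=ac^Nav=0$, a contradiction. The same argument applies to right modules.

If $B$ were PI it would be Goldie, so every nonzero ideal would contain a regular element. Taking $c$, $a$ and $b$ to be regular would contradict Lemma \ref{lem:kill}. So $B$ is not PI, and hence $\GK(B)\ge2$.

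Finally, by decreasing $\omega$ we may assume that $\omega(n)\le\log(n+2)$. Choose each $p_j$ so large that $\omega(n_{j+1})\ge C_{j+1}$. Lemma \ref{lem:count} gives $\dim B_n\le n\,\omega(n)$ for $n\ge n_3$. Hence $\dim V^n\le n^2\omega(n)$ for all large $n$, and $\GK(B)=2$. \qed

\section{Concluding remarks}

By \cite[Theorems 1.1 and 1.3]{bs}, the algebras $A_0$ and $B$ both have extended centre algebraic over $K$. So in GK dimension $2$, even over $\mathbb{C}$, an algebraic extended centre together with a zero Jacobson radical does not imply primitivity.

Neither algebra is Goldie. For $B$ this was shown above. The algebra $A_0$ contains $M_{N_j}(q_jK[x])$ for every $j$, so it has nilpotent elements of unbounded index. Our examples therefore do not decide Small's question of whether a finitely generated prime noetherian algebra of quadratic growth over a countable field is primitive or PI.

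We also do not know whether the original trichotomy holds for all prime algebras of quadratic growth over an uncountable field. By Corollary \ref{cor:tri}, a counterexample would have to be a subdirect product of finite dimensional simple algebras of unbounded degree, as $A_0$ is.

\end{document}
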